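\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{oss}{{\bf Remark}}

\newcommand{\taubar}{{\bar\tau}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lessapprox}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ee}{\mathfrak e}
\newcommand{\tom}{\tilde\omega}
\newcommand{\hom}{\hat\omega}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Isothermal elastodynamics beyond shocks from an anharmonic chain with polylogarithmic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

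\begin{abstract}
We consider a chain of $N$ anharmonic springs, pinned at one end, pulled at the other, and coupled to a conservative heat bath of strength $\sigma$. The published derivations of its Euler equations for large data and past the formation of shocks require $\sigma\gg\sqrt N$. For a class of genuinely nonlinear, weakly anharmonic potentials we prove that $\sigma\ge(\log N)^A$ is enough. For arbitrary initial data of finite entropy and for all times, every limit point of the profiles is an $L^2$-valued weak solution of the quasilinear wave equation with boundary conditions. If the chain starts in local equilibrium, the Clausius inequality holds as well. With so little noise, the entropy production due to thermal fluctuations cannot be estimated in absolute value. We show that it cancels, by combining a scale-by-scale truncation of the entropy flux with an Oleinik-type bound on the quadratic variation that is stable under rough perturbations of the flux.
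\bigbreak
\noindent Keywords: hydrodynamic limit, anharmonic chain, quasilinear wave equation, shocks, compensated compactness, two-block estimate, Clausius inequality.\\
Mathematics Subject Classification numbers: 60K35, 82C22, 35L65
\end{abstract}

\section{Introduction}

The derivation of a hyperbolic system of conservation laws from a noisy microscopic dynamics is well understood while the macroscopic solution is smooth \cite{OVY,BEO}. Once shocks appear, and for data of arbitrary size, the available tool is the stochastic compensated compactness of Fritz \cite{Fritz,FT}. It requires that, in a system of $N$ particles, the random part of the dynamics run faster than the mechanical part by a factor $\sigma\gg\sqrt N$. We show that for a class of anharmonic chains a power of $\log N$ suffices.

The macroscopic equation, for the strain $r$ and the momentum $p$, is
\begin{equation}\label{psys}
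\begin{cases} r_t-p_x=0\\ p_t-\tau(r)_x=0\end{cases}
\qquad p(t,0)=0,\quad \tau(r(t,1))=\taubar(t),
\end{equation}
on $Q_T=[0,T]\times[0,1]$, with a smooth applied tension $\taubar$ and initial datum $u_0=(r_0,p_0)\in L^2(0,1)$. We use the $L^2$ formulation of Marchesani and Olla \cite{MO0}:
\begin{align}
\Big[\int_0^1\varphi\, r\,dx\Big]_0^t&=\int_0^t\!\!\int_0^1(\varphi_s r-\varphi_xp)\,dx\,ds,\label{weakr}\\
\Big[\int_0^1\psi\, p\,dx\Big]_0^t&=\int_0^t\!\!\int_0^1(\psi_s p-\psi_x\tau(r))\,dx\,ds+\int_0^t\psi(s,1)\taubar(s)\,ds,\label{weakp}
\end{align}
for all $\varphi,\psi\in C^1(Q_T)$ with $\varphi(\cdot,1)=\psi(\cdot,0)=0$, where $u=(r,p)$ equals $u_0$ at time $0$. With $F'=\tau$, the \emph{free energy} and the \emph{work} of the tension are
\[
\mathcal F(u)=\int_0^1\Big(\frac{p^2}2+F(r)\Big)dx,\qquad
\mathcal W(t)=\Big[\taubar\int_0^1r\,dx\Big]_0^t-\int_0^t\taubar'(s)\int_0^1r\,dx\,ds .
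\]
The \emph{Clausius inequality} states that $\mathcal F(u(t))-\mathcal F(u_0)\le\mathcal W(t)$. Such solutions were constructed by vanishing viscosity in \cite{MO0}, building on \cite{DiPerna,Serre,Shearer}. They were obtained from a chain with $\sigma\gg\sqrt N$ in \cite{MO1,MO2}.

Most of our proof is deterministic. Averages over short blocks solve a viscous version of \eqref{psys}, up to an error in the flux. The thermal part of this error is uniformly of size $(\log N)^{-C}$, but it oscillates on an almost microscopic scale. A direct bound on the entropy it produces is of order $N^{1-o(1)}$, whereas compensated compactness needs a bound of order one. To close the gap, let $\Psi(b)$ be the time integral of the quadratic variation of the profile, counting only oscillations of relative size larger than $b$. We prove two estimates, which read as follows up to powers of $\log N$.
\begin{itemize}
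\item Modulo the divergence of a small field, the production of any entropy is bounded by the viscous dissipation plus $b^{3/5}\Psi(b)$ (Proposition \ref{trunc}).
\item $\Psi\big((\log N)^\kappa b\big)\le b^{-11/20}+b^\gamma\Psi(b)$ for some $\kappa,\gamma>0$ (Proposition \ref{key}).
\end{itemize}
The second can be iterated, and the argument closes because $11/20<3/5$.

The first estimate starts from the commutator formula for the flux of an entropy through a scale \cite{CET}, and truncates the two wave families separately. The second is an estimate of Oleinik type \cite{Oleinik}. It is proved on the potentials of suitable entropies, by the tripling of variables used for semiconcavity of viscosity solutions \cite{IL}. At the level of potentials a flux error is never differentiated. For scalar laws, related reasons for the absence of entropy production are in \cite{Dafermos,DOW}.

\subsection{Physical motivations}

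The chain is that of \cite{MO0,MO2}, at temperature one. Its state is $u_i=(r_i,p_i)$, $1\le i\le N$. We set $p_0=0$ and $V'(r_{N+1})=\taubar(t)$. In macroscopic time,
\begin{equation}\label{sde}
\begin{cases}
dr_i=N(p_i-p_{i-1})\,dt+d\mathsf j^r_i-d\mathsf j^r_{i-1},\\
dp_i=N\big(V'(r_{i+1})-V'(r_i)\big)\,dt+d\mathsf j^p_i-d\mathsf j^p_{i-1}.
\end{cases}
\end{equation}
The currents of the heat bath are $\mathsf j^r_0=\mathsf j^p_N=0$ and, on the other bonds,
\begin{align*}
d\mathsf j^r_i&=N\sigma\big(V'(r_{i+1})-V'(r_i)\big)dt+\sqrt{2N\sigma}\,dB^r_i,\\
d\mathsf j^p_i&=N\sigma(p_{i+1}-p_i)\,dt+\sqrt{2N\sigma}\,dB^p_i,
\end{align*}
with independent Brownian motions $B_i=(B^r_i,B^p_i)$.

The macroscopic viscosity is $\delta=\sigma/N$, so a shock is about $\sigma$ particles wide. In \cite{Fritz,MO1,MO2} one averages over blocks of $\ell$ particles. These must resolve a shock, $\ell\ll\sigma$, and must make the thermal dissipation negligible, $N\sigma\ll\ell^3$. The two conditions force $\sigma\gg\sqrt N$. A physical heat bath does not grow with the size of the sample, and a physical shock is a few particles wide. Our theorem reaches this regime up to logarithms.

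\section{Hypotheses and main theorem}

Write $\jp r=\sqrt{1+r^2}$. The potential $V\in C^\infty(\R)$ does not depend on $N$. For a small absolute constant $\varepsilon_0>0$ we assume:
\begin{itemize}
\item[($V$-i)] $|V''-1|\le\varepsilon_0$;
\item[($V$-ii)] $c_0\jp r^{-1}\log^{-k_0}(2+|r|)\le V'''(r)\le\varepsilon_0\jp r^{-1}$ for some $c_0,k_0>0$;
\item[($V$-iii)] $|V^{(n)}(r)|\le C_n\jp r^{2-n}$ for $n\ge4$.
\end{itemize}

\begin{oss}
An example is $V''(0)=1$, $V'''(r)=\varepsilon\jp r^{-1}(1+\log\jp r)^{-2}$, with $\varepsilon$ small and fixed. The lower bound in ($V$-ii) keeps the system genuinely nonlinear at every amplitude, up to logarithms. We need it because no $L^\infty$ bound is available. In \cite{MO1,MO2}, $V''$ instead converges exponentially fast at infinity, so those potentials differ from ours in their tails.
\end{oss}

Let $\Phi(s)=\log\int e^{sr-V(r)}dr$, let $F$ be its Legendre transform, and let $\tau=F'$. Let $H_N(t)$ be the relative entropy of the law of the chain at time $t$ with respect to the product measure with one-site density
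\[
(2\pi)^{-1/2}\exp\big(-p^2/2-V(r)+\taubar(t)r-\Phi(\taubar(t))\big).
\]
The empirical profile is $u^N(t,x)=u_{\lceil Nx\rceil}(t)$.

\begin{theorem}\label{main}
Assume {\rm($V$-i)--($V$-iii)}. There is $A=A(V)<\infty$ with the following property. Suppose that
\[
(\log N)^A\le\sigma=o(N),\qquad H_N(0)\le CN,
\]
and that $u^N(0)\to u_0\in L^2(0,1)$ in probability in $H^{-3}(0,1)$. Then for every $T$ the laws of $u^N$ are tight in $C([0,T];H^{-3}(0,1))$. Every limit point $u$ has $\sup_{t\le T}\E\|u(t)\|_{L^2}^2<\infty$ and, for each $t\le T$, satisfies \eqref{weakr} and \eqref{weakp} almost surely.

If in addition $H_N(0)/N\to\mathcal F(u_0)-\taubar(0)\int_0^1r_0+\Phi(\taubar(0))$, as is the case in local equilibrium, then
\[
\E\,\mathcal F(u(t))-\mathcal F(u_0)\le\E\,\mathcal W(t),\qquad t\in[0,T].
\]
\end{theorem}

Throughout, $N$ is large and $P=\log N$. We write $X\lesssim Y$ for $X\le CY$, and $X\la Y$ for $X\le P^CY$. Exponents denoted by $C$ depend only on $V$. We set
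\[
f(u)=(-p,-\tau(r)),\quad \Sigma(u)=(\tau(r),p),\quad c=\sqrt{\tau'},\quad m(u)=\jp r,\quad I_d=[d,1-d].
\]

\begin{lem}\label{tension}
$F$ satisfies {\rm($V$-i)--($V$-iii)} with $C\varepsilon_0$ in place of $\varepsilon_0$, where $C$ is absolute, and with new constants $c_0,C_n$.
\end{lem}

\begin{proof}
Under the density $e^{sr-V(r)-\Phi(s)}$ let $\bar r=\Phi'(s)$ be the mean. The variance $\Phi''$ lies between $(1+\varepsilon_0)^{-1}$ and $(1-\varepsilon_0)^{-1}$, by the Cram\'er--Rao and Brascamp--Lieb inequalities. The density is bounded and has Gaussian tails around $\bar r$, uniformly in $s$. In particular ($V$-i) holds for $F$.

Let $\phi=(r-\bar r)^2-(\Phi'''/\Phi'')(r-\bar r)-\Phi''$. This polynomial is orthogonal to affine functions. Integration by parts and Taylor's formula give
\[
-\Phi'''/\Phi''=\E\phi'=\E[V'\phi]=\int V'''(x)K(x)\,dx,\qquad K(x)=\E[(r-x)_+\phi].
\]
The function $K$ vanishes at $\pm\infty$ and $K''$ has signs $+,-,+$, so $K\ge0$. It has Gaussian tails around $\bar r$, and $\int K=\E\phi^2/2\asymp1$. Since $F'''(\bar r)=-\Phi'''/(\Phi'')^3$, we obtain ($V$-ii).

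Finally let $V'(r_*)=s$. Then
\[
\Phi(s)=sr_*-V(r_*)+\log\int\exp\Big(-x^2\int_0^1(1-\theta)V''(r_*+\theta x)\,d\theta\Big)dx .
\]
The $n$-th derivative of the exponent in $r_*$ is $O(\jp x^{n+2}\jp{r_*}^{-n})$. Hence $\Phi^{(n)}(s)=O(\jp s^{2-n})$, and these bounds pass to $F$.
\end{proof}

\section{Viscous approximation and energy estimates}

Let $D_N(t)$ be the Fisher information of the law of the chain, with respect to the same product measure, along the vector fields $\partial_{r_{i+1}}-\partial_{r_i}$ and $\partial_{p_{i+1}}-\partial_{p_i}$, summed over $i$. The Hamiltonian part of the generator is antisymmetric and the noise is symmetric. Differentiating $H_N$ therefore gives
\begin{equation}\label{entropy}
H_N(t)+N\sigma\int_0^tD_N\,ds\le H_N(0)-N\int_0^t\taubar'(s)\Big(\E\int_0^1r^Ndx-\Phi'(\taubar(s))\Big)ds .
\end{equation}
By the entropy inequality and Gronwall's lemma,
\begin{equation}\label{energy}
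\sigma\int_0^TD_N\,dt\lesssim1,\qquad \sup_{t\le T}\E\|u^N(t)\|^2_{L^2}\lesssim1 .
\end{equation}
These bounds are in \cite[Section 3]{MO2}, and their proofs use only ($V$-i).

We also need a crude pathwise bound. Let $\mathcal H=\sum_i(p_i^2/2+V(r_i)-\taubar r_i+C)$. By It\^o's formula, $e^{-Ct}(\mathcal H+N^3)$ is a positive supermartingale. Hence $\sup_{t\le T}\max_i|u_i|\le N^2$ outside an event of probability $O(1/N)$.

\begin{defn}\label{approx}
A function $v:[0,T]\times I_d\to\R^2$, smooth in $x$ and $C^1$ in $t$, is an \emph{approximate solution of level $b$ and energy $E$} on $I_d$ if $|v|+|v_x|\le N^4$ and, for some $R,R'$ and $g\ge0$,
\begin{gather*}
v_t+f(v)_x=\Gamma_x,\qquad\Gamma=\delta\,\partial_x\big(\Sigma(v)+R'\big)+R,\\
\delta|v_x|+b^{-1/2}(|R|+|R'|)\le b^2+\delta g,\\
1+\|v(0)\|_{L^2}^2+\|v(T)\|_{L^2}^2+\iint\big(|v|^2+\delta g^2\big)\,dx\,dt\le E .
\end{gather*}
\end{defn}

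The term $b^2$ accounts for thermal fluctuations. The next lemma is a quantitative form of the one-block estimate of \cite{GPV}. The \emph{canonical measures} of a block are the Gibbs measures conditioned on $\sum u_i$.

\begin{lem}\label{block}
Let $1\ll\ell\le dN/4$. For $x\in I_d$ let $X_x$ be a function of the $u_i$ with $|i-Nx|\le2\ell$. Suppose that its Euclidean Lipschitz constant, and the moduli of its canonical means, are at most $\mathfrak l$. Then
\[
\E\int_0^T\!\!\int_{I_d}(|X_x|-P\mathfrak l)_+^2\,dx\,dt\lesssim\frac{\mathfrak l^2\ell^3}{N\sigma}.
\]
\end{lem}

\begin{proof}
The canonical measures are uniformly log-concave. They satisfy Gaussian concentration and a logarithmic Sobolev inequality with absolute constants \cite{BGL}. For small $c'>0$, the canonical mean of $\exp(c'\mathfrak l^{-2}(|X_x|-P\mathfrak l)_+^2)$ is thus at most $1+e^{-c'P^2}$.

Condition on the block sum and on the sites outside the block, and apply the entropy inequality. By the logarithmic Sobolev inequality and the discrete Poincar\'e inequality, the mean conditional entropy is at most $C\ell^2$ times the part of $D_N$ carried by the block. Integrating in $x$ gives $C\ell^3D_N/N$. Now use \eqref{energy}.
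\end{proof}

Fix an even smooth probability density $\varrho$ supported in $(-1,1)$, and put $\varrho_\lambda=\lambda^{-1}\varrho(\cdot/\lambda)$. For a sequence $(a_i)$ and $n\ge1$ let
\[
[a]^n(x)=\sum_i\big(\varrho_\ell*1_{[0,1]}^{*n}\big)(Nx-i)\,a_i .
\]
The weights add up to one, and $N[a_\cdot-a_{\cdot-1}]^n=\partial_x[a]^{n+1}$. Define
\[
dO=-N\sigma\ell^{-2}O\,dt+\sqrt{2\delta}\,[dB]^2,\quad O(0)=0,\qquad v^\ell=[u]^1-\partial_xO .
\]

\begin{prop}\label{micro}
Let $b\le P^{-4}$, $d\ge N^{-1/10}$ and $\max(\sigma^{3/4},b^{-18})\le\ell\le N^{4/5}$. Outside an event of probability $O(1/N)$, $v^\ell$ is an approximate solution of level $b$ on $I_d$. Its energy has mean $\lesssim1+\ell^2/(b\sigma^2)$.
\end{prop}

\begin{proof}
By \eqref{sde}, the equation of Definition \ref{approx} holds with
\begin{align*}
R&=\big([p]^2,[V'(r_{\cdot+1})]^2\big)+f(v^\ell)+N\sigma\ell^{-2}O,\\
R'&=\big([V'(r_{\cdot+1})]^3,[p_{\cdot+1}]^3\big)-\Sigma(v^\ell).
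\end{align*}
The field $\partial_x^nO$ is Gaussian with variance $\lesssim(N/\ell)^{2n}\ell N^{-2}$. Outside an event of probability $O(1/N)$, uniformly in $(t,x)$,
\begin{equation}\label{OU}
|\partial_x^nO|\le P(N/\ell)^{n-1}\ell^{-1/2},\qquad n=0,1,2 .
\end{equation}

Replace $O$ by $0$. Then $R$ and $R'$ satisfy the hypotheses of Lemma \ref{block} with $\mathfrak l=C\ell^{-1/2}$. Only the canonical mean $\tau_n(\bar r)$ of $V'(r_i)$, in a block of $n$ sites with average strain $\bar r$, needs comment. Its derivative is $\E V''-n^{-1}\mathrm{Var}\sum V'(r_i)$, which is bounded by the Poincar\'e inequality. Under the product measure with mean strain $r$ we have $\E\tau_n(\bar r)=\tau(r)$ and $\E|\bar r-r|\lesssim n^{-1/2}$. Hence $|\tau_n-\tau|\lesssim n^{-1/2}$. Likewise $\partial_x[u]^1$ satisfies the hypotheses with $\mathfrak l=CN\ell^{-3/2}$.

The thresholds $P\mathfrak l$ and the terms \eqref{OU} contribute at most $CP\sigma\ell^{-3/2}+CP\ell^{-1/2}\lesssim Pb^3$ to $\delta|v_x|+|R|+|R'|$. This is much smaller than $b^{5/2}$. The excesses over the thresholds define $g$. Lemma \ref{block} and \eqref{energy} then bound the energy.
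\end{proof}

\section{Entropies and their production}

An entropy pair $(\eta,q)$ solves $\eta_r+q_p=0$, $\tau'\eta_p+q_r=0$. The Riemann invariants are
\[
w=\int_0^rc-p,\qquad z=\int_0^rc+p .
\]
They travel with speeds $c$ and $-c$, and their gradients are $l_+=(c,-1)$ and $l_-=(c,1)$.

\subsection{A pair with positive Wronskian}

The following pair is of the Goursat type used in \cite{Serre,Shearer}.

\begin{lem}\label{wronski}
There is a $C^1$ entropy pair $(\eta_0,q_0)$ that vanishes on $\{w=0\}$, such that $(\zeta_0,\psi_0)=-\partial_p(\eta_0,q_0)$ is bounded, $\zeta_0\asymp1$, and
\[
q_0\zeta_0-\eta_0\psi_0\gtrsim\frac{w^2}{(m+|w|)\log^{k_0}(2+m+|w|)} .
\]
\end{lem}

\begin{proof}
Regard $c$ as a function of $s=w+z$ and let $a=\frac12\frac d{ds}\log c>0$. Then $\int a+\sup|s|a(s)\lesssim\varepsilon_0$. For $\eta=c^{-1/2}(H_1+H_2)$ and $q=c^{1/2}(H_1-H_2)$, the entropy equations become $\partial_zH_1=aH_2$ and $\partial_wH_2=aH_1$. Take
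\begin{gather*}
H_1=\sum_{n\ge0}\mathcal K^nw,\qquad H_2=\int_0^wa(w'+z)H_1(w',z)\,dw',\\
\mathcal KH=\int_{-\infty}^za(w+z')\int_0^wa(w'+z')H(w',z')\,dw'dz' .
\end{gather*}
Let a prime denote $\partial_w-\partial_z=-\partial_p$. A change of variables gives
\[
(\mathcal KH)'=\mathcal KH'+\int_{-\infty}^za(w+z')a(z')H(0,z')\,dz' .
\]
Therefore $H_1'=\sum\mathcal K^n1=1+O(\varepsilon_0^2)$ and $|H_1|\le2|w|$. Also $|H_1''|\le\sum_{n\ge1}\mathsf a^{*n}(w)$, where $\mathsf a(w)=\int a(w+s)a(s)ds$. Since $\int\mathsf a+\sup|w|\mathsf a\lesssim\varepsilon_0^2$, we get $|wH_1''|\lesssim\varepsilon_0^2$. Moreover $H_2'=\int_0^waH_1'\,dw'=O(\varepsilon_0)$. This proves the claims on $\zeta_0$ and $\psi_0$.

The Wronskian equals $2D$ with $D=H_1H_2'-H_2H_1'$. The equations give $D_w=H_1'H_2'-H_2H_1''$. Hence $\operatorname{sign}(w)D_w\ge\frac12\big|\int_0^wa(w'+z)dw'\big|$. Integrate from $w=0$ and use Lemma \ref{tension}.
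\end{proof}

We write $\eta_\xi(r,p)=\eta_0(r,p+\xi)$, and similarly $q_\xi,\zeta_\xi,\psi_\xi$. Then $\partial_\xi\eta_\xi=-\zeta_\xi$, $\eta_\xi/(w-\xi)\asymp1$ and $|q_\xi|\lesssim|w-\xi|$.

\subsection{Truncation of the entropy flux}

An interval $K$ is \emph{$b$-calm} at time $t$ if $\osc_Kv(t)\le b\min_Km(v(t))$. Subintervals of a $b$-calm interval are $b$-calm. Define
\[
\Psi(v;b,d)=\int_0^T\sup\sum_K\big(\osc_Kv(t)\big)^2\,dt ,
\]
where the supremum runs over families of non-overlapping intervals $K\subset I_d$ that are not $b$-calm.

From here to the end of Section \ref{sec:reg}, $v$ is an approximate solution of level $b\le1/P$ and energy $E$ on $I_{d/8}$, and $\Psi_b=\Psi(v;b,d/8)$. A subscript $\lambda$ on $v$, $f(v)$ or $\Gamma$ denotes convolution in $x$ with $\varrho_\lambda$.

Let $\omega_\lambda(t,x)$ be the oscillation of $v(t)$ on $[x-\lambda,x+\lambda]$. Let $\hom_\lambda=\omega_\lambda$ if this interval is not $b$-calm, and $\hom_\lambda=0$ otherwise. Averaging over shifted grids gives
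\begin{equation}\label{grid}
\lambda^{-1}\iint\hom_\lambda^2\,dx\,dt\le2\Psi_b .
\end{equation}
Put
\[
s_\lambda=\frac{\omega_\lambda^2}{m(v_\lambda)+\omega_\lambda},\qquad j_\lambda=b^2+\frac\delta{2\lambda}\int_{x-\lambda}^{x+\lambda}g .
\]
By Lemma \ref{tension}, $Cs_\lambda$ bounds the first order Taylor remainders of $f$ and $\Sigma$ at $v_\lambda(x)$ on $[x-\lambda,x+\lambda]$. We have
\[
\partial_tv_\lambda+\partial_xf(v_\lambda)=\partial_xS_\lambda,\qquad S_\lambda=\Gamma_\lambda+f(v_\lambda)-f(v)_\lambda,
\]
and for $\lambda\ge\delta$
\begin{equation}\label{Sbound}
\begin{gathered}
|S_\lambda|+\lambda|\partial_xS_\lambda|\lesssim s_\lambda+j_\lambda,\qquad\omega_\lambda\lesssim\lambda j_\lambda/\delta,\\
|S_\lambda-\delta\partial_x\Sigma(v_\lambda)|\lesssim s_\lambda+b^{1/2}j_\lambda .
\end{gathered}
\end{equation}
For a smooth entropy pair let $\mathbf F_\lambda=\big(\eta(v_\lambda),\,q(v_\lambda)-\nabla\eta(v_\lambda)\cdot S_\lambda\big)$. Its divergence in $(t,x)$ is
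\[
\Pi_\lambda=\dv\mathbf F_\lambda=-\eta''(v_\lambda)\partial_xv_\lambda\cdot S_\lambda .
\]

\begin{prop}\label{trunc}
Let $\lambda_0\in\{\delta,\delta b^{-1/2}\}$ and $\lambda_0\le\lambda_1\le d/100$. Let $m_*$ and $j_*$ be the suprema of $m(v_\lambda)$ and $j_\lambda$ over $\lambda\in[\lambda_0,\lambda_1]$. There is a function $\nu\ge0$ on $[0,T]\times I_{d/4}$ with
\[
\iint\nu\le C\frac{\lambda_0}\delta E+P^Cb^{3/5}\Psi_b
\]
and the following property. For every smooth entropy with bounded Hessian, $\dv\mathbf F_{\lambda_0}=\mu+\dv G$, where $\mu$ and $G=(G^0,G^1)$ depend linearly on $\eta''$. If $|\eta''|\le1$, then
\begin{gather*}
|\mu|\le\nu+Cb^3m(v)^2/\lambda_1,\\
|G^0|\la b^2m_*^2,\qquad|G^1|\la b^2m_*^2+b\,\omega_{\lambda_1}^2+b\,m_*j_* .
\end{gather*}
The function $G^0$ is smooth in $x$ and $C^1$ in $t$. If also $|\eta'''|\lesssim1/m$, then $\lambda_0|\partial_xG^0|\la bm_*(bm_*+\omega_{\lambda_1})$.
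\end{prop}

\begin{proof}
\emph{Step 1: changing the scale.} Let $Y=-(x\varrho_\lambda)*v$. Then $\lambda\partial_\lambda v_\lambda=Y_x$ and $\lambda\partial_\lambda(f(v_\lambda)-S_\lambda)=-Y_t$. Since $\eta_{rr}=c^2\eta_{pp}$, we can write
\[
\eta''=\alpha_+\,l_+\otimes l_++\alpha_-\,l_-\otimes l_-,\qquad\alpha_\pm=\tfrac12\eta_{pp}\mp\tfrac1{2c}\eta_{rp}.
\]
All functions of the state are evaluated at $v_\lambda$. Differentiating $\mathbf F_\lambda$ in $\lambda$ and discarding the divergence-free field $(\partial_x,-\partial_t)(\nabla\eta\cdot Y)$ gives
\begin{equation}\label{scale}
-\lambda\partial_\lambda\Pi_\lambda=\dv\big[\alpha_+(l_+\!\cdot Y)(w_x,-w_t)+\alpha_-(l_-\!\cdot Y)(z_x,-z_t)+(0,Z_\lambda)\big],
\end{equation}
where $Z_\lambda=\eta''Y_x\cdot S_\lambda$. A direct computation shows $\partial_z\alpha_+=c'\eta_{rp}/(4c^3)$. Thus $|\partial_z\alpha_+|\lesssim1/m$ without any bound on $\eta'''$. The same holds for $\partial_w\alpha_-$.

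\emph{Step 2: truncation.} Let $U_0=(Y/\lambda,\lambda\partial_xv_\lambda)$ and $U_n=(\lambda\partial_x)^nU_0$. Each $U_n$ is a convolution of $v$ with a kernel of mean zero, so $|U_n|\lesssim\omega_\lambda$. With $m=m(v_\lambda)$ set
\[
\Theta_\pm=m^{-2}\Big(b^{-2}|l_\pm\cdot U_0|^2+b^{-6/5}\big(|U_0|^2+|U_1|^2\big)+b^{-2/5}|U_2|^2\Big).
\]
If $[x-\lambda,x+\lambda]$ is $b$-calm, then $\Theta_\pm\le C_1$ for some constant $C_1$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,2C_1]$, and define
\[
A_\pm=\chi(\Theta_\pm)\,l_\pm\cdot Y,\qquad G_\lambda=\alpha_+A_+(w_x,-w_t)+\alpha_-A_-(z_x,-z_t).
\]
Let $\lambda_*(t,x)$ be the radius of the largest $b$-calm interval centred at $x$, projected onto $[\lambda_0,\lambda_1]$. It is $1$-Lipschitz in $x$. For $\lambda<\lambda_*$ the cutoffs equal $1$ near $(t,x)$. Integrating \eqref{scale} from $\lambda_0$ to $\lambda_*$ gives $\Pi_{\lambda_0}=\mu+\dv G$ with
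\begin{align*}
G&=\int_{\lambda_0}^{\lambda_1}G_\lambda\frac{d\lambda}\lambda+\Big(0,\int_{\lambda_0}^{\lambda_*}Z_\lambda\frac{d\lambda}\lambda\Big),\\
\mu&=\Pi_{\lambda_*}-\frac{Z_{\lambda_*}}{\lambda_*}\partial_x\lambda_*-\int_{\lambda_*}^{\lambda_1}\dv G_\lambda\frac{d\lambda}\lambda .
\end{align*}

We treat the $+$ family, drop the indices, and put $D=\partial_t+c\,\partial_x$. On the support of the cutoff,
\begin{equation}\label{Abound}
\begin{gathered}
|A|\lesssim bm\lambda,\qquad\lambda|w_x|\lesssim bm,\qquad|Dw|\lesssim s/\lambda+|\partial_x\Gamma_\lambda|\lesssim(s+j)/\lambda,\\
|A_x|\lesssim bm+|U_1|+b^{2/5}|U_2|+b^{4/5}|U_3|\lesssim b^{3/5}m+b^{4/5}\omega .
\end{gathered}
\end{equation}
Also $|Z_\lambda|\lesssim\omega(s+j)$, and $\log(\lambda_1/\lambda_0)\le P$. The bounds on $G$ and $\partial_xG^0$ follow.

\emph{Step 3: the scales $\lambda>\lambda_*$.} Here $bm\lesssim\omega$. The equation gives $\lambda|DU_n|+\lambda|Dv_\lambda|\lesssim\omega+j$. Since $l_+$ is a left eigenvector of $f'$, and $|U_0|\lesssim\min(\omega,m)$ on the support of the cutoff, it gives the better bound $\lambda|D(l_+\cdot U_0)|\lesssim\omega^2/m+j$. Therefore
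\[
\lambda|D\Theta|\lesssim b^{-6/5}\omega^2/m^2+j/(bm),\qquad\lambda|DA||w_x|\lesssim b^{4/5}\omega^2+bmj .
\]
The derivative $\partial_w\alpha$ drops out of the identity
\[
\dv\big[\alpha A(w_x,-w_t)\big]=\alpha\,(w_xDA-A_xDw)+A\,\partial_z\alpha\,(w_xDz-z_xDw).
\]
Using \eqref{Abound} and $\lambda|z_x|\lesssim m$ we find
\begin{equation}\label{divG}
|\dv G_\lambda|\lesssim\frac{b^{3/5}\hom_\lambda^2}\lambda+\frac{b\,m(v_\lambda)j_\lambda}\lambda+\big(|U_1|+|U_2|+|U_3|\big)|\partial_x\Gamma_\lambda| .
\end{equation}
We integrate against $d\lambda/\lambda$. The first term is handled by \eqref{grid}. In the other two, no logarithm may be lost on $E$.

For the last term, split $\delta v_x$, $\delta\Sigma(v)_x$, $R$ and $R'$ into a part bounded by $Cb^2$ and a part bounded by $C\delta g$. The quantities $\delta U_n/\lambda$ for $n\ge1$, and $\lambda\partial_x\Gamma_\lambda$, are bounded combinations of convolutions of these functions with kernels of mean zero at scale $\lambda$. So they are $\lesssim b^2+\mathsf q_\lambda$, where $\iint\mathsf q_\lambda^2\,dx\,d\lambda/\lambda\lesssim\delta^2\int g^2dx$ by Plancherel's theorem. Distinguishing $\mathsf q_\lambda\le b^2$ from $\mathsf q_\lambda>b^2$, the last term is $\lesssim b^2\omega_\lambda/\lambda+\mathsf q_\lambda^2/\delta$. Here $b^2\omega_\lambda\le b\,\hom_\lambda^2$.

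Let $g_*$ be the maximal function of $g$ in $x$. Distinguishing $\delta g_*\le b^2$ from $\delta g_*>b^2$ in \eqref{Sbound} gives
\begin{equation}\label{cases}
\omega j_*/\lambda\lesssim b^2\omega/\lambda+\delta g_*^2\qquad\text{whenever }0\le\omega\lesssim\omega_\lambda .
\end{equation}
In the middle term of \eqref{divG} use $m(v_\lambda)\le m(v)+\omega_\lambda$. The part with $\omega_\lambda$ is controlled by \eqref{cases}, because $bP\le1$. If $\lambda_*<\lambda_1$, then $bm(v)\lesssim\omega_{\lambda_*}$. So the other part integrates to $\lesssim b^3m(v)/\lambda_*+\delta g_*^2$. In this case we also have
\[
b^2m(v)^2/\lambda_*\lesssim\int_{\lambda_*}^{2\lambda_*}\hom_\lambda^2\,\lambda^{-2}d\lambda ,
\]
and the space-time integral of the right-hand side is $\la\Psi_b$.

\emph{Step 4: the scale $\lambda_*$.} The first two terms of $\mu$ are $\lesssim\omega(s+j)/\lambda$ at $\lambda=\lambda_*$. If the interval is $b$-calm, this is $\lesssim b^3m(v)^2/\lambda_*+\delta g_*^2$ by \eqref{cases}. Otherwise $\lambda_*=\lambda_0$ and $b<\omega\lesssim b^{3/2}+\lambda_0g_*$. Then $\omega\lesssim\lambda_0g_*$, and the two terms are $\lesssim\lambda_0g_*^2$. The maximal inequality in $L^2$ completes the proof.
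\end{proof}

\section{Regularity}\label{sec:reg}

\begin{prop}\label{key}
There are $\gamma\in(0,1)$ and $\kappa\ge4$, depending only on $V$, with the following property. Let $N$ be large, $N^{-1}\le b\le P^{-\kappa}$ and $b^\gamma\le d\le1/4$. If $v$ is an approximate solution of level $b$ and energy $E$ on $I_{d/8}$, then
\[
\Psi(v;P^\kappa b,d)\le b^{-11/20}E+b^\gamma\,\Psi(v;b,d/8).
\]
\end{prop}

In this section
\[
\lambda_0=\delta b^{-1/2},\qquad u=v_{\lambda_0},\qquad S=S_{\lambda_0},\qquad\mathcal E=b^{-1/2}E+b^{1/2}\Psi_b .
\]
A parameter $L$ satisfies $d^{-2}\le L\le b^{-1/100}$ and exceeds a large fixed power of $P$. The proposition follows from two lemmas.

\begin{lem}[Large oscillations]\label{large}
If $L^{-1/2}\le\beta\le1$, then $\Psi(v;\beta,d/2)\la L^{-1/6}\Psi_b+L^C\mathcal E$.
\end{lem}

\begin{lem}[Small oscillations]\label{small}
There is $\kappa_1=\kappa_1(V)$ such that, with $\beta=L^{-2}$,
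\[
\Psi(v;P^{\kappa_1}b,d)\la L^{-1}\Psi_b+L^C\big(\mathcal E+\Psi(v;\beta/2,d/2)\big).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{key}]
Use Lemma \ref{large} with $L=L_2$, a small power of $1/b$ such that $L_2^C\le b^{-1/100}$. Use Lemma \ref{small} with $L=L_1=b^{-2\gamma}$, where $\gamma$ is so small that $L_1^{C+5}\le L_2^{1/6}$. This gives $\Psi(v;P^{\kappa_1}b,d)\la b^{2\gamma}\Psi_b+b^{-1/50}\mathcal E$. Finally take $\kappa\ge\kappa_1$ large enough to absorb all powers of $P$.
\end{proof}

\subsection{Corners and windows}

Fix $t$. A \emph{mean} assigns to each interval $K$ a number $\xi(K)$. This number lies between the extreme values of $w(v)$ on $K$, and between the means of the two halves of $K$. The \emph{height} of $K$ is the mean of its right half minus the mean of its left half.

\begin{lem}\label{chain}
Let $x<x'$ and $w(v(x'))-w(v(x))=\Omega\gtrsim b$. Then either $\Omega^2\lesssim\lambda_0\int_x^{x'}g^2$, or $[x,x']$ contains an interval of length at least $2\lambda_0$ and height $\gtrsim\Omega/P$.
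\end{lem}

\begin{proof}
Starting from $[x,x']$, take successive left halves until the length is below $2\lambda_0$. Do the same with right halves. This writes $\Omega$ as a sum of $O(P)$ differences of means and two remainders. Each difference is at most the positive part of a height. Each remainder is at most the oscillation of $w(v)$ on an interval $K$ of length below $2\lambda_0$. That oscillation is $\lesssim b^{3/2}+(\lambda_0\int_Kg^2)^{1/2}$.
\end{proof}

We call the interval in the second alternative a \emph{corner}. Consider a family of disjoint rises of $w$. Those of the first kind contribute $\lesssim b^{-1/2}E$ to $\int\sum\Omega^2dt$. For the two means used below, $|\xi(K)|\lesssim|K|^{-1}\int_K|v|$. So the rises whose corner is longer than $2L^{-3}$ contribute $\la L^6E$. At the cost of a factor $CP$ it remains to treat corners of length in $[2\lambda,4\lambda)$, for one $\lambda\in[\lambda_0,L^{-3}]$.

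Fix such a $\lambda$, put $\Lambda=L\lambda$, and apply Proposition \ref{trunc} with $\lambda_1=\Lambda$. The \emph{window} at $(t,y)$ is $[y-3\Lambda,y+3\Lambda]$. We attach to it
\begin{gather*}
\bar u=(\bar r,\bar p)=v_\Lambda(t,y),\qquad M=\jp{\bar r},\qquad\omega=\omega_{3\Lambda}(t,y),\qquad\hom=\hom_{3\Lambda}(t,y),\\
\ee=b^{1/2}\hom^2+\int_{y-3\Lambda}^{y+3\Lambda}(\lambda_0g^2+\nu)\,dx,\qquad\nn=b^2M^2+\ee .
\end{gather*}
Note that $\omega\le\hom+bM$. By \eqref{grid} and Proposition \ref{trunc},
\begin{equation}\label{sums}
\lambda^{-1}\iint\hom^2\,dy\,dt\lesssim L\Psi_b,\qquad\lambda^{-1}\iint\ee\,dy\,dt\la L\mathcal E .
\end{equation}
Let $j$ be the supremum of $j_*$ on $[y-\Lambda,y+\Lambda]$. Since $\delta^2=b\lambda_0^2$, on this interval
\begin{equation}\label{jbound}
j^2\lesssim b\,\nn,\qquad\omega_{\lambda_0}^2+|S|^2\lesssim\nn .
\end{equation}
For an entropy $\eta$ let $\tilde\eta=\eta(u)-G^0$ be its \emph{corrected density}. If $|\eta''|\le1$ and $x,x'\in[y-\Lambda,y+\Lambda]$, Proposition \ref{trunc} gives
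\begin{equation}\label{balance}
|\tilde\eta-\eta(u)|\la\nn,\qquad\frac d{dt}\int_x^{x'}\tilde\eta=-\big[q(u)-\nabla\eta(u)\cdot S\big]_x^{x'}+O(P^C\nn).
\end{equation}

Both proofs maximise over three points $x_i=y+h_i$, $i\in\{-,0,+\}$, with $|h_i|\le\Lambda$. A subscript $i$ denotes evaluation at $x_i$. Both use the weight $e^{-\mathcal Q_0}$, where $\mathcal Q_0=P^2\sum(h_i/\Lambda)^2$. The quantity to be weighted is at most $N^C$, and only maxima above $N^{-C}$ matter. At such a maximum the full exponent is $O(P)$, so that $|h_i|<\Lambda$.

\subsection{Proof of Lemma \ref{large}}

The reflection $(x,p)\mapsto(1-x,-p)$ exchanges $w$ and $z$. The reversal $(t,x)\mapsto(T-t,1-x)$ exchanges rises and drops. It changes the sign of the viscosity, which plays no role in this proof or in Proposition \ref{trunc}. We may therefore fix one of $O(P)$ dyadic values $\Omega\ge\beta/2$, and count only intervals with oscillation in $[\Omega,2\Omega)$ on which $w$ rises by $\gtrsim\Omega$. On them $m(v)\lesssim\Omega/\beta$. We apply Lemma \ref{chain} with the mean defined by $\int_K\eta_{\xi(K)}(v)\,dx=0$.

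\emph{The functional.} Let $\eta,q,\zeta,\psi$ be the mollifications in $p$ of $\eta_\xi,q_\xi,\zeta_\xi,\psi_\xi$ at scale $\epsilon=L^{-3}\Omega$. By the entropy equations they are smooth, with $|\nabla\eta|\lesssim1$, $|\eta''|+|\nabla\zeta|\lesssim\epsilon^{-1}$ and $|\zeta''|\lesssim\epsilon^{-2}$. Since $(\eta_\xi,q_\xi)$ is Lipschitz in $\xi$, Lemma \ref{wronski} gives, for arguments of size at most $N^C$,
\begin{equation}\label{coerc}
\zeta\asymp1,\qquad|q|\lesssim|\eta|+\epsilon,\qquad q-\frac{\eta\psi}\zeta\ge P^{-C}\frac{\eta^2}{m+|\eta|}-C\epsilon .
\end{equation}
Let $W$ and $X$ be primitives in $x$ of $\tilde\eta$ and $\tilde\zeta$. For $x_-\le x_0\le x_+$ put $A_\pm=W_\pm-W_0$. Let $\Xi=A_+A_-/(A_++A_-)$ if both $A_\pm$ are positive, and $\Xi=0$ otherwise. Define
\[
J(t,y)=\max_{\xi,h}\,\Xi e^{-\mathcal Q},\qquad\mathcal Q=|X_+-X_-|/\lambda+\mathcal Q_0,\qquad\theta=J/\lambda .
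\]
Let $\theta_*=\Omega/P^2$ and $\theta^*=L^{2/3}\Omega$. Take a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, and set
\[
\mathcal I=\chi\big(\bar r/(L^{5/6}\Omega)\big)\,\lambda\,\big(\min(\theta,\theta^*)-\theta_*\big)_+ .
\]
This function is Lipschitz in $t$. Where it is positive, $M\lesssim L^{5/6}\Omega$.

Call $(t,y)$ \emph{regular} if $\nn\le L^{-20}\Omega^2$. Let $\mathcal G$ be the set of regular points with $\theta_*<\theta<\theta^*$ and $M+\omega\le L^{2/3}\Omega$. We claim that
\begin{equation}\label{Iineq}
\partial_t\mathcal I\le-P^{-C}L^{-2/3}\,\Omega\,1_{\mathcal G}+P^CL^{-11/6}\,\hom^2/\Omega+L^C\ee/\Omega .
\end{equation}

\emph{Irregular points.} Here $\Omega^2\le L^{20}\nn$ and $\nn\lesssim\ee$. At a maximiser $\tilde\eta$ changes sign, so $|q(u)|\le L^C(\omega+\Omega+\nn/\Omega)$. From \eqref{balance}, the cap $\theta^*$ and $|\bar r_t|\lesssim(\omega+j)/\Lambda$ we get $\partial_t\mathcal I\le L^C(\omega+\Omega+\nn/\Omega)$. Young's inequality gives \eqref{Iineq}.

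\emph{Regular points.} By \eqref{jbound} and \eqref{balance}, up to additive functions of $t$ in the time derivatives,
\[
(W_x,-W_t)=(\eta,q)+O(\epsilon),\qquad(X_x,-X_t)=(\zeta,\psi)+O(L^{-4}).
\]
Suppose $\theta>\theta_*$. Since $\tilde\eta$ changes sign, $\theta\lesssim\omega+\epsilon$. Hence $\theta\lesssim\omega=\hom$. The derivative of the cutoff therefore contributes $\lesssim\lambda\omega^2/(\Lambda L^{5/6}\Omega)$, as allowed in \eqref{Iineq}.

Now suppose also $\theta<\theta^*$. At a maximiser put $\vartheta=\Xi/\lambda\ge\theta$ and $\alpha_\pm=\partial\Xi/\partial A_\pm\ge0$. Then $\frac12\le\alpha_++\alpha_-\le1$. Up to errors $O(P^C\vartheta/L)$, stationarity in $h$ says
\[
\alpha_+\eta(u_+)=\vartheta\zeta(u_+),\qquad\alpha_-\eta(u_-)=-\vartheta\zeta(u_-),\qquad\eta(u(x_0))=0 .
\]
Consequently, by \eqref{coerc},
\begin{align*}
\partial_tJ&=e^{-\mathcal Q}\Big(-\sum_\pm\alpha_\pm\Big(q-\frac{\eta\psi}\zeta\Big)(u_\pm)+O(P^C\vartheta/L)\Big)\\
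&\le\theta\Big(-\frac{P^{-C}\theta_*}{M+\omega}+\frac{P^C}L\Big).
\end{align*}
If $\omega\le L^{5/6}\Omega$, the negative term dominates. Otherwise $\partial_tJ\la\theta^*/L\le L^{-2}\omega^2/\Omega$. This proves \eqref{Iineq}.

\emph{Conclusion.} Suppose $\theta(0,y)>\theta_*$. Use $\Xi\le A_+$ if $\xi\ge0$, and $\Xi\le A_-$ if $\xi<0$. In both cases the average of $|u|^2+m_*^2$ over $[y-\Lambda,y+\Lambda]$ is at least $L^{-C}\Omega^2$. Such $y$ form a set of measure at most $L^CE/\Omega^2$. Integrating \eqref{Iineq} and using \eqref{sums} gives
\[
\Omega^2|\mathcal G|/\lambda\la L^{-1/6}\Psi_b+L^C\mathcal E .
\]

Let $y$ lie in one of our corners. If $\omega>L^{7/12}\Omega$, then $\Omega^2\le L^{-7/6}\hom^2$. Otherwise $M+\omega\lesssim L^{7/12}\Omega$, and at an irregular point $\Omega^2\lesssim L^{20}\ee$. At a regular point, test $J$ with the endpoints and the midpoint of the corner, and with $\xi$ halfway between the means of its halves. This gives $\theta\gtrsim\Omega/P$. Since also $\theta\lesssim\omega$, we have $(t,y)\in\mathcal G$. In every case
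\[
\Omega^2\lesssim\Omega^21_{\mathcal G}+L^{-7/6}\hom^2+L^{20}\ee .
\]
Average over $y$ in each corner, add up, and use \eqref{sums}. \qed

\subsection{Proof of Lemma \ref{small}}

Here the sign of the viscosity is essential.

\emph{Step 1: reduction to rises.} Fix $t$ and cut $I_d$, from left to right, into maximal $\beta$-calm pieces. On a piece, $m(v)$ is comparable to a constant $m$. No piece except possibly the last is $\beta/2$-calm. Hence the time integral of $\sum_{\rm pieces}\beta^2m^2$ is $\lesssim\Psi(v;\beta/2,d)+E$. This disposes of the intervals that are not $\beta$-calm and of those that contain an endpoint of a piece.

On each remaining interval, $w$ or $z$ changes by an amount comparable to the oscillation. By reflection we consider $w$. Suppose that one piece contains $n$ disjoint drops of size in $[\Omega,2\Omega)$. The increments over the gaps between them add up to at least $n\Omega-C\beta m$. So $n\Omega^2$ is bounded by $C\beta^2m^2$ plus $C$ times the sum of the squares of those increments that exceed $\Omega/2$.

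There are $O(P)$ dyadic values of $\Omega$, so it suffices to count rises. Apply Lemma \ref{chain} with the arithmetic mean, and put $b'=P^{\kappa_1-3}b$. We must bound the sum of the squared heights of disjoint corners of length in $[2\lambda,4\lambda)$ and height at least $Pb'm$.

\emph{Step 2: the functional.} In the window at $(t,y)$ let
\[
c=c(\bar r),\qquad k=\frac{\tau''(\bar r)}{8c^2},\qquad\alpha=\frac{c^2+1}2,\qquad n=\frac{1-c^2}{4c}.
\]
By Lemma \ref{tension}, $P^{-C}\le kM\lesssim1$. Write $(\rho,\pi)=u-\bar u$, $\hat w=c\rho-\pi$ and $\hat z=c\rho+\pi$. The functions
\[
e_1=\pi^2/2+F(r)-F(\bar r)-\tau(\bar r)\rho,\qquad e_2=\rho\pi
\]
are entropies. Their Hessians are bounded and do not depend on $\bar u$, so their correctors $G$ do not depend on $\bar u$ either. Their third derivatives are $O(1/m)$. Define the entropies
\[
\eta=\hat w+\frac kc(e_1+ce_2),\qquad\zeta=1-\frac kc\hat z ,
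\]
and the potentials
\[
W(x)=\int_y^x\tilde\eta+\delta n\,\hat z(x),\qquad X(x)=\int_y^x\zeta .
\]
For a function $\phi$ of $x$ write $\Delta\phi=\phi_++\phi_--2\phi_0$. The points $x_i$ are now unordered. Set
\[
Z_1=\frac{\Delta W}{M\lambda},\qquad Z_2=\frac{\Delta X}\lambda,\qquad Z_3=\frac{X_+-X_-}\lambda .
\]
Let $Z_4\in\R^6$ consist of the numbers $\Delta\phi/\Lambda$, where $\phi$ runs over the primitives of $\rho/M$, $\pi/M$, $\tilde e_1/M^2$, $\tilde e_2/M^2$ and over the two functions $\delta\rho/M$, $\delta\pi/M$. The only purpose of $Z_4$ is to make Step 3 work. Define
\begin{gather*}
\Xi=M\lambda\big(Z_1+1-\jp{Z_2}\big),\qquad\mathcal Q=\sqrt{Z_3^2+\beta^2}+|Z_4|^2+\mathcal Q_0,\\
\mathcal J(t,y;h)=M\,\Xi e^{-\mathcal Q}-b'M^2\lambda,\qquad J=\max\big(0,\max_h\mathcal J\big).
\end{gather*}
The function $J$ is Lipschitz, and semiconvex in $y$. Where $J>0$ we evaluate everything at a maximiser and put $\theta=\Xi e^{-\mathcal Q}/\lambda>b'M$. Elsewhere $\theta=0$. Derivatives of $\mathcal J$ in $(t,y)$ are taken at fixed $h$, and
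\[
\mathcal L=\partial_t+c\,\partial_y-\delta\alpha\,\partial_y^2 .
\]

\emph{Step 3: a crude bound.} If $J>0$, then $\mathcal Q\lesssim P$, so $|Z_3|+|Z_4|\la1$. Both $Z_1/L$ and $Z_2/L$ are linear combinations of $Z_4$ and $h/\Lambda$. The coefficients are bounded and have $\bar u$-derivatives $O(1/M)$.

At fixed $\bar u$, \eqref{balance} bounds the first derivatives of $\Lambda Z_4$ and $\lambda Z_3$ by $P^C(M^2+\omega^2+\nn)/M^2$. The $\bar u$-derivatives of $\tilde e_1$ and $\tilde e_2$ are bounded combinations of $\rho$ and $\pi$. Hence $M|\partial_{\bar u}Z_4|\la1$, while $M|\partial_{\bar u}Z_3|\lesssim L(1+\omega/M)$. Finally $|\bar u_t|+|\bar u_y|\lesssim(\omega+j)/\Lambda$. Therefore
\begin{equation}\label{crude}
J\la M^2\Lambda,\qquad\theta^2+|\partial_t\mathcal J|+|\partial_y\mathcal J|\le L^C(M^2+\omega^2+\nn).
\end{equation}

\emph{Step 4: quiet windows.} Call a window \emph{quiet} if $\omega\le\beta M$, and put $\tom=\omega+bM$. A term is \emph{negligible} if it is $\la\beta\tom^2+\theta\tom/L+\nn$. We claim that, in a quiet window with $J>0$,
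\begin{equation}\label{fine}
\mathcal L\mathcal J\le-P^{-C}\theta^2+\text{negligible},\qquad|\partial_y\mathcal J|\la M\tom .
\end{equation}

We first locate the maximiser. We have $W_x=\hat w+O(\beta\tom)$ and $\zeta=1+O(\omega/M)$. Thus $M|Z_1|\lesssim\tom(|Z_2|+|Z_3|)$. Since $\Xi>0$, this forces $|Z_2|\lesssim1$. So the three points lie within $CP\lambda$ of each other, and $\Xi\la\lambda\tom$. Put
\[
\sigma_0=\frac{MZ_2}{\jp{Z_2}},\qquad\vartheta=\frac\Xi\lambda\,\frac{Z_3}{\sqrt{Z_3^2+\beta^2}},\qquad\sigma_\pm=\sigma_0\pm\vartheta .
\]
Stationarity in $h_i$ gives $W_x(x_i)=\sigma_i\zeta_i+O(P^C\Xi/\Lambda)$. Hence
\begin{equation}\label{foc}
|\sigma_i|\la\tom,\qquad|Z_2|+|Z_4|\la\tom/M,\qquad|\hat w_i-\sigma_i|\la\beta\tom+\Xi/\Lambda .
\end{equation}
In particular $|\Delta x|\la\lambda\tom/M$. By the chain rule, $\mathcal L\mathcal J$ consists of three groups of terms.

(a) \emph{$\mathcal L$ acts on one of the $Z$'s, with $\bar u$ frozen.} It then acts on the potentials as $\partial_t+c\,\partial_x-\delta\alpha\,\partial_x^2$. Up to constants, the fluxes of $\hat w$, $\hat z$ and $2(e_1+ce_2)$ are
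\[
c\hat w+k(\hat w+\hat z)^2+O(\omega^3/M^2),\qquad-c\hat z+O(\omega^2/M),\qquad-c\hat z^2+O(\omega^3/M).
\]
By \eqref{Sbound} and \eqref{jbound},
\begin{gather*}
(c,-1)\cdot S=\delta\alpha\,\hat w_x+\tfrac12\delta(c^2-1)\hat z_x+O(\nn/M),\\
\delta|\hat z_t-c\hat z_x|+\delta^2|\hat z_{xx}|\lesssim\nn/M .
\end{gather*}
The term $\delta n\hat z$ in $W$ therefore cancels the cross viscosity $\frac12\delta(c^2-1)\hat z_x$. We also have $|S|+\delta|u_x|\lesssim\omega^2/M+j$ and $\delta|\partial_xG^0|\la\nn$. So \eqref{balance} gives, up to additive constants,
\begin{align*}
\mathcal LW&=-k\hat w^2-2k\hat w\hat z+O\big(P^C(\beta\tom^2+\nn)/M\big),\\
\mathcal LX&=-2k\hat z+O\big(\omega^2/M^2+j/M\big).
\end{align*}
Likewise $\Lambda|\mathcal LZ_4|\la(\tom+\sqrt\nn)/M+\nn/M^2$, whose contribution is negligible by \eqref{foc}. Up to negligible terms, this group equals
\begin{align*}
Me^{-\mathcal Q}\,\Delta(\mathcal LW-\sigma\mathcal LX)&=-kMe^{-\mathcal Q}\,\Delta\big(\hat w^2+2\hat z(\hat w-\sigma)\big)\\
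&=-2kMe^{-\mathcal Q}\vartheta^2 ,
\end{align*}
where $\sigma$ stands for the values $\sigma_i$ and we used \eqref{foc}. If $|Z_3|\ge\beta$, then $e^{-\mathcal Q}\vartheta^2\ge\theta^2/2$. If $|Z_3|<\beta$, then $\theta\la\beta\tom$, and $\theta^2$ is itself negligible.

(b) \emph{$\mathcal L$ acts on $\bar u$.} We have
\[
\mathcal L\bar u=(c-f'(\bar u))\bar u_y+O\big((\omega^2/M+j)/\Lambda\big).
\]
In any direction, $\partial_{\bar u}W_x$ is a constant plus $O(P^C\tom/M)$. The constant contributes only through $\Delta x$. Hence $M|\partial_{\bar u}Z_1|\la\tom/M$, while $M|\partial_{\bar u}Z_l|\la1$ for $l=2,3,4$. By \eqref{foc}, $|\partial_{\bar u}\mathcal J|\la\lambda\tom$. So the remainder in $\mathcal L\bar u$ is negligible.

The main term has size $O(\omega/\Lambda)$ and is parallel to $(1,c)$. Let $\partial$ be the derivative in $\bar u$ along $(1,c)$. Then $\partial\hat w=2k(\hat w+\hat z)$ and $\partial(e_1+ce_2)=-2c\hat z+O(\omega^2/M)$. Hence
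\[
\partial\tilde\eta=2k\tilde\eta+O(P^C\tom^2/M^2),\qquad\partial\zeta=2k\zeta+O(\omega/M^2).
\]
It follows that $M|\partial\Xi|\la\Xi+\lambda\beta\tom$, and so $|\partial\mathcal J|\la\lambda(\theta+\beta\tom)$. The main term is negligible too.

(c) \emph{The two derivatives of $\delta\alpha\,\partial_y^2$ fall on different factors.} At frozen $\bar u$, each $\partial_yZ_l$ is a combination of values at the $x_i$ with coefficients adding up to zero. Therefore $\partial_yZ_l$ and $M\partial_{\bar u}\partial_yZ_l$ are $\la\tom/(M\lambda)$. So is $\bar u_y/M$. The first two derivatives of $Z_l$ with respect to $\bar u/M$ are $\la1$, by Lemma \ref{tension}. The first two derivatives of $\mathcal J/(M^2\lambda)$ with respect to the $Z$'s are $\la1/\beta$. This group is thus $\la\delta\tom^2/(\lambda\beta)\le\beta\tom^2$. The same bounds give $|\partial_y\mathcal J|\la M\tom$. This proves \eqref{fine}.

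\emph{Step 5: integration.} By Young's inequality and $\beta=L^{-2}$, the negligible terms are at most half of the negative term in \eqref{fine} plus $P^C(\beta\hom^2+b^2M^2+\ee)$. Since $\theta>b'M$, the term $b^2M^2$ is absorbed once $\kappa_1$ is large. This fixes $\kappa_1$.

Let $\chi(t,y)$ be the minimum of $1$ and $\Lambda^{-1}$ times the distance from $y$ to the centres of the windows that are not quiet. Where $\chi<1$, the interval $[y-4\Lambda,y+4\Lambda]$ is not $\beta$-calm, and its oscillation $\omega'$ satisfies $M+\omega\lesssim\omega'/\beta$. Put $\omega'=0$ where $\chi=1$. As in \eqref{grid}, $\lambda^{-1}\iint\omega'^2\lesssim L\Psi(v;\beta/2,d/2)$, the integral being taken over $y\in I_{3d/4}$.

At almost every point with $J>0$, the first derivatives of $J$ are those of a maximising $\mathcal J$, and $J_{yy}\ge\mathcal J_{yy}$. The singular part of $J_{yy}$ is nonnegative. Combining \eqref{fine} and \eqref{crude} with weights $\chi$ and $1-\chi$ gives, in the sense of measures,
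\[
J_t+cJ_y-\delta\alpha\chi J_{yy}\le-P^{-C}\theta^2+P^C\beta\hom^2+L^C(\ee+\omega'^2).
\]
Multiply by a cutoff $\phi(y)$ with $1_{I_d}\le\phi\le1_{I_{3d/4}}$ and $|\phi'|\le L$, and integrate by parts. Where $\chi=1$, the terms $|c_y|J\lesssim\theta\omega/L$ and $\delta|\alpha_yJ_y|\la\delta\tom^2/\Lambda$ are negligible. Where $\chi<1$, these terms and $\delta|\chi_yJ_y|$ are covered by \eqref{crude}. The terms with $\phi'$ and the initial term are at most $L^C\lambda E$. By \eqref{sums},
\begin{equation}\label{thetabound}
\lambda^{-1}\int_0^T\!\!\int_{I_d}\theta^2\la L^{-1}\Psi_b+L^C\big(\mathcal E+\Psi(v;\beta/2,d/2)\big).
\end{equation}

Finally let $y$ belong to a corner from Step 1, with height $\mathsf h$ and half-length $\lambda'\in[\lambda,2\lambda)$. If the window is not quiet, then $\mathsf h\lesssim\omega'$. If it is quiet, test $\mathcal J$ with the endpoints and the midpoint of the corner. Then
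\[
\mathcal Q\lesssim1,\qquad|Z_2|\lesssim\omega/M,\qquad\Delta W=\lambda'\mathsf h+O\big(\lambda(\beta\tom+\sqrt\nn)\big).
\]
Hence $\mathsf h\lesssim\theta+b'M+\beta\hom+\sqrt\ee$. The term $b'M$ can be dropped because $\mathsf h\gtrsim Pb'M$. Square, average over $y$ in each corner, and use \eqref{thetabound} and \eqref{sums}. \qed

\section{$L^2$ Young measures and compensated compactness}

Let $n_0\ge1000/\gamma$ be a large integer depending only on $V$. Fix $d\in(0,1/32]$. For $0\le j\le j_N=\lfloor P^{2/3}\rfloor$ put
\[
b_j=P^{-(\kappa+1)(n_0+j)},\qquad d_j=8^{-j}d,\qquad\ell_j=\max(\sigma^{3/4},b_j^{-18}),\qquad v^{(j)}=v^{\ell_j}.
\]
The exponent in Theorem \ref{main} is $A=48(\kappa+1)n_0$. With this choice $\ell_j=\sigma^{3/4}$ for $j\le n_0$.

We have $b_j=N^{-o(1)}$, so Proposition \ref{micro} applies to every $j$. There is an event $\mathcal A$, of probability tending to one, on which each $v^{(j)}$ is an approximate solution of level $b_j$ on $I_{d_j}$. The mean of its energy $E_j$ is $\lesssim1$ for $j\le n_0$, and $\lesssim b_j^{-37}$ for all $j$.

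\begin{prop}\label{iterate}
$\E\big[1_{\mathcal A}\Psi(v^{(0)};b_0,d)\big]\lesssim b_0^{-14/25}$.
\end{prop}

\begin{proof}
Let $\Psi_j=\E[1_{\mathcal A}\Psi(v^{(j)};b_j,d_j)]$ and $\mathsf d=v^{(j)}-v^{(j+1)}$. Let $K$ be an interval that is not $b_j$-calm for $v^{(j)}$, with oscillation $\Omega$.

If $|\mathsf d|\le\Omega/4$ on $K$, then $K$ is not $b_j/4$-calm for $v^{(j+1)}$, whose oscillation on $K$ is at least $\Omega/2$. Otherwise $|\mathsf d|$ either stays above $\Omega/8$ on $K$ or crosses $[\Omega/8,\Omega/4]$. In both cases
\[
\Omega^2\lesssim\int_K|\mathsf d|\,\big(|v^{(j)}_x|+|v^{(j+1)}_x|\big)\,1_{\{|\mathsf d|\ge b_j/8\}}\,dx .
\]
This integrand is bounded by a constant times
\[
\frac N{\ell_j}\Big((|\mathsf d|-b_j^2)_+^2+\sum_{i=j,j+1}\big(\ell_jN^{-1}|v_x^{(i)}|-b_j^2\big)_+^2\Big).
\]
By \eqref{OU} and Lemma \ref{block} with $\mathfrak l=C\ell_j^{-1/2}$, its space-time integral has mean $\lesssim\ell_{j+1}^3$ on $\mathcal A$. Moreover $\mathsf d=0$ unless $j\ge n_0$ and $\ell_{j+1}=b_{j+1}^{-18}$.

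Since $b_j/4\ge P^\kappa b_{j+1}$, Proposition \ref{key} applied to $v^{(j+1)}$ gives
\[
\Psi_j\le Cb_{j+1}^{-a_j}+b_{j+1}^{\gamma/2}\Psi_{j+1},\qquad a_j=\begin{cases}11/20,&j<n_0,\\60,&j\ge n_0.\end{cases}
\]
We iterate up to $j_N$. The last term tends to zero, because $\Psi_{j_N}\le TN^8$ and $\prod_{i\le j_N}b_i\le e^{-j_N^2/2}$. The other terms are $Cb_{j+1}^{-a_j}\prod_{i=1}^jb_i^{\gamma/2}$. They decrease geometrically on each of the ranges $j<n_0$ and $j\ge n_0$. The one with $j=n_0$ is $\lesssim b_1^{500-120}$. Hence $\Psi_0\lesssim b_1^{-11/20}\le b_0^{-14/25}$.
\end{proof}

We use the div--curl lemma in the form given in \cite{CDM}. For sequences bounded in $L^\infty$ on a rectangle it states the following. If two planar vector fields converge weakly, and their divergences are precompact in $W^{-1,1}=(W_0^{1,\infty})^*$, then their determinant converges weakly to the determinant of the limits.

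\begin{prop}[Two-block estimate]\label{twoblock}
Let $v=v^{(0)}$. For every $\epsilon>0$,
\[
\lim_{\lambda\to0}\limsup_{N\to\infty}\mathbb P\big(\|v-v_\lambda\|_{L^1([0,T]\times I_{4d})}>\epsilon\big)=0 .
\]
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{iterate} and Markov's inequality we can pick $N\to\infty$, $\lambda\to0$ and one realisation of $v$ for each $N$ such that
\[
E_0\lesssim1,\qquad\Psi(v;b_0,d)\lesssim b_0^{-14/25},\qquad\|v-v_\lambda\|_{L^1([0,T]\times I_{4d})}>\epsilon .
\]
It suffices to show that this deterministic sequence is precompact in $L^1([0,T]\times I_{2d})$.

Apply Proposition \ref{trunc} with $8d$ in place of $d$, $\lambda_0=\delta$ and $\lambda_1=d/100$. For $n_0$ large, $P^Cb_0^{3/5-14/25}\to0$. So $\mu$ is bounded in $L^1$ and $G\to0$ in $L^1$. By \eqref{Sbound}, $S_\delta$ and $v-v_\delta$ also tend to $0$ in $L^1$. Bounded sets of $L^1$ are precompact in $W^{-1,1}$. Hence $\dv(\eta,q)(v)$ is precompact in $W^{-1,1}$ for every smooth entropy pair that is bounded together with its first two derivatives.

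Pass to a subsequence generating a Young measure. At almost every $(t,x)$ it has a finite second moment and, writing $\overline{\phantom{X}}$ for its averages, it satisfies Tartar's equation
\[
\overline{\det(\mathbf X,\mathbf Y)}=\det(\overline{\mathbf X},\overline{\mathbf Y})
\]
for all $\mathbf X,\mathbf Y$ in a given countable family of such pairs.

Let $\mathbf X_\xi=(\zeta_\xi,\psi_\xi)$ and $\mathbf Y^\pm_\xi=\pm(\eta_\xi,q_\xi)1_{\{\pm(w-\xi)>0\}}$. The latter are Lipschitz entropy pairs, because $(\eta_\xi,q_\xi)$ vanishes on $\{w=\xi\}$. Mollifications in $p$ of $\mathbf X_\xi$ and of $\mathbf Y_\xi^\pm-\mathbf Y^\pm_{\xi\pm n}$ are admissible in Tartar's equation. By dominated convergence the equation holds for $\mathbf X_\xi$ and $\mathbf Y^\pm_\xi$, for all rational $\xi$.

Suppose that $w$ is not almost surely constant under the Young measure. For some rational $\xi$, both $\overline{\mathbf Y^+_\xi}$ and $\overline{\mathbf Y^-_\xi}$ then have a positive first component. Since $\det(\mathbf Y^+_\xi,\mathbf Y^-_\xi)=0$, they are positive multiples of each other. But by Lemma \ref{wronski} the two numbers
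\[
\det(\overline{\mathbf X_\xi},\overline{\mathbf Y^\pm_\xi})=\pm\overline{(q_\xi\zeta_\xi-\eta_\xi\psi_\xi)1_{\{\pm(w-\xi)>0\}}}
\]
are nonzero and have opposite signs. This is a contradiction. By reflection $z$ is also constant, so the Young measure is a Dirac mass. With the $L^2$ bound this gives convergence in $L^1$.
\end{proof}

\section{Proof of Theorem \ref{main} and Clausius inequality}

By \eqref{sde} and \eqref{energy}, the drift of $u^N$ has bounded second moment in $L^2(0,T;H^{-2})$, and its martingale part tends to zero in $H^{-2}$. This gives tightness in $C([0,T];H^{-3})$. The $L^2$ bound \eqref{energy} passes to the limit. It also extends the convergence in law to pairings with arbitrary $L^2$ functions.

Let $\psi$ be smooth, zero near $x=0$ and independent of $x$ near $x=1$. Apply It\^o's formula to $N^{-1}\sum_i\psi(t,i/N)p_i$ and sum by parts. Since $\mathsf j^p_N=0$, the heat bath leaves no boundary term. Its contribution vanishes because $\delta\to0$. So $u^N$ satisfies \eqref{weakp} with $V'(r^N)$ in place of $\tau(r)$, up to a term that tends to $0$ in probability.

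Choose $d$ so that $\psi_x$ is supported in $I_{4d}$. In the integral against $\psi_x$ we make the following replacements in turn.
\begin{itemize}
\item Replace $V'(r^N)$ by $[V'(r_{\cdot+1})]^2$ with $\ell=\ell_0$, using the smoothness of $\psi$.
\item Replace this by $\tau$ of the first component of $v^{(0)}$. This is allowed by \eqref{OU} and because $R\to0$ in $L^2$, in probability.
\item Replace $v^{(0)}$ by $\varrho_\lambda*v^{(0)}$, using Proposition \ref{twoblock}, and then by $\varrho_\lambda*u^N$.
\end{itemize}
The resulting expression is continuous on $C([0,T];H^{-3})$. Letting $N\to\infty$ and then $\lambda\to0$ gives \eqref{weakp} for this $\psi$. Since $u\in L^2(Q_T)$ and $u(t)\in L^2(0,1)$ almost surely, a countable family of such functions approximates every admissible $\psi$.

Equation \eqref{weakr} is linear. It follows in the same way, with $\varphi$ zero near $x=1$ and independent of $x$ near $x=0$, because $p_0=\mathsf j^r_0=0$ in \eqref{sde}.

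For the Clausius inequality, take finitely many pairs $(s_k,\pi_k)$ of functions in $C_c^\infty(0,1)$. The entropy inequality gives, along the subsequence and with $\taubar=\taubar(t)$,
\[
\E\max_k\int_0^1\Big(s_kr(t)+\pi_kp(t)-\Phi(\taubar+s_k)+\Phi(\taubar)-\frac{\pi_k^2}2\Big)dx\le\liminf\frac{H_N(t)}N .
\]
Let the pairs exhaust a dense family. The left-hand side increases to $\E\big[\mathcal F(u(t))-\taubar(t)\int_0^1r(t)\big]+\Phi(\taubar(t))$. Insert this in \eqref{entropy} and use the hypothesis on $H_N(0)$. The terms containing $\Phi$ cancel, and we are left with $\E\mathcal F(u(t))-\mathcal F(u_0)\le\E\mathcal W(t)$. \qed

\section{Lax entropy condition and remaining questions}

Proposition \ref{trunc} bounds the mass of the entropy production but does not give its sign. As in \cite{MO2}, we therefore obtain the Clausius inequality and not the local Lax condition. Nor do we prove that the limit point is unique.

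The case of a fixed $\sigma$ is not covered. Our argument sums over the $\log N$ dyadic scales between the lattice and the sample, and it pays for them with the smallness of $b$. It would also be desirable to remove the lower bound in ($V$-ii) at large strain.

\end{document}
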